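\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{flat}{8pt}{8pt}{}{}{\bfseries}{:}{ }{}
\theoremstyle{flat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\blacksquare$\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\calo}{\mathcal O}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\bf On dense orbits, Kobayashi quotients\\[2mm] and wild automorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
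We describe the Kobayashi pseudodistance of a compact complex manifold $X$
admitting a meromorphic self-map with a dense orbit: it is pulled back from
a flat Finsler torus of real dimension at most $b_1(X)$. We show that tori
of all dimensions occur, and that an automorphism with a dense orbit is
compatible with a nonzero pseudodistance exactly when $\dim X\geq 3$. The
same construction gives wild automorphisms of positive entropy in every
dimension at least three, which is the least possible.
\end{abstract}

\tableofcontents

\section{Introduction}

A compact Kobayashi hyperbolic manifold has only finitely many
automorphisms. At the other extreme, a self-map with a dense orbit is
expected to force the Kobayashi pseudodistance $d_X$ to vanish. For compact
K\"ahler manifolds this is predicted by Campana's conjecture on special
manifolds (\cite{Ca}; see \cite{AC} for the relation with self-maps).
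Bogomolov, Kamenova, Lu and Verbitsky \cite{BKLV} studied automorphisms
through their isometric action on the {\bf Kobayashi quotient} $X_K$, the
metric space associated with $d_X$. Here we use this action to find out
what a dense orbit implies on an arbitrary compact complex manifold. The
general answer is proved in Section~\ref{S_dense}.

\begin{theorem}\label{main}
Let $X$ be a compact complex manifold, and $f$ a meromorphic self-map of $X$
with a dense orbit. Then $X_K$ is isometric to $V/\Lambda$, where $V$ is a
real normed space of dimension $k\leq b_1(X)$ and $\Lambda\subset V$ is a
lattice. The map $f$ acts on $X_K$ as a translation with dense orbits.
\end{theorem}

In particular, $d_X\equiv0$ when $b_1(X)=0$. In Section~\ref{S_surf} we show
that the expected vanishing holds for all surfaces, K\"ahler or not.

\begin{theorem}\label{surf}
Let $X$ be a compact complex surface having an automorphism with a dense
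orbit. Then $d_X\equiv0$.
\end{theorem}

In higher dimension it fails. In Section~\ref{S_OT} we prove that the bound
of Theorem~\ref{main} is always attained.

\begin{theorem}\label{sharp}
For each $k\geq1$ there is a compact complex manifold $X$ with $b_1(X)=k$,
having an automorphism with a dense orbit, such that $X_K$ is a torus of real
dimension $k$. For $k=1$ such manifolds exist in every dimension $n\geq 3$.
\end{theorem}

Thus the finiteness theorem for automorphisms does not pass from hyperbolic
manifolds to Kobayashi quotients.

Following \cite{RRZ}, an automorphism is called {\bf wild} if it preserves
no nonempty proper analytic subset. Oguiso and Zhang \cite{OZ} conjectured
that a wild automorphism of a projective variety has zero entropy. Jia and
Wang \cite{JW} took up the question for compact complex spaces and proved
that the entropy is zero on all compact complex surfaces. In
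Section~\ref{S_wild} we show that their theorem cannot be extended to any
higher dimension.

\begin{theorem}\label{wild}
For each $n\geq3$ there is a compact complex $n$-manifold with a wild
automorphism of positive topological entropy. This automorphism preserves a
smooth volume form and is ergodic.
\end{theorem}

Our examples are Oeljeklaus--Toma manifolds \cite{OT} and their powers.
Their automorphisms coming from units are known (see \cite{BV}), as is the
scarcity of their subvarieties (\cite{OV,OVV}). The point added here is that
a unit which is independent of the deck group acts on the Kobayashi quotient
as an irrational rotation.

The scope of these results is limited in two ways. They answer the
non-K\"ahler forms of the two questions above, which we have not found stated
as conjectures in print. They do not settle the K\"ahler conjectures
themselves: our examples are not K\"ahler, and in the K\"ahler case we obtain
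vanishing only in the situations of Theorem~\ref{surf} and
Corollary~\ref{vanish}.

\section{Preliminaries}

All manifolds are connected and of positive dimension. The upper half-plane
$\HH$ carries the metric $|dw|/(2\im w)$, with distance function $\rho$.

\begin{definition}
A {\em chain} from $x$ to $y$ in a complex manifold $X$ consists of
holomorphic maps $h_1,\dots,h_m\colon\HH\to X$ and points $a_j,b_j\in\HH$
with $h_1(a_1)=x$, $h_j(b_j)=h_{j+1}(a_{j+1})$ and $h_m(b_m)=y$. The
{\em Kobayashi pseudodistance} $d_X(x,y)$ is the infimum of
$\sum\rho(a_j,b_j)$ over all such chains.
\end{definition}

\begin{theorem}[{\cite[Chapter 3]{Ko}}]\label{basic}
The function $d_X$ is continuous, and holomorphic maps do not increase it.
Moreover:
\begin{enumerate}
\item[(i)] $d_\HH=\rho$, $d_\C\equiv0$, $d_{\PP^1}\equiv0$, and
$d_{X\times Y}=\max(d_X,d_Y)$.
\item[(ii)] For a covering $\tilde X\to X$, the number $d_X(x,y)$ is the
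infimum of $d_{\tilde X}(\tilde x,\tilde y)$ over all lifts $\tilde x$,
$\tilde y$ of $x$, $y$.
\item[(iii)] If $I\subset X$ is analytic of codimension at least $2$, then
$d_{X\setminus I}$ is the restriction of $d_X$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $X$ be compact. The {\em Kobayashi quotient} $X_K$ is obtained by
identifying points at zero pseudodistance. We write $\Psi\colon X\to X_K$
for the projection.
\end{definition}

\begin{remark}
The map $\Psi$ is continuous, so $X_K$ is a compact connected metric space
(\cite[\S4]{BKLV}). It is a length space, because the geodesics from $a_j$ to
$b_j$ in a chain give a path in $X_K$ of length at most $\sum\rho(a_j,b_j)$.
It need not be a complex space (\cite{Ho}).
\end{remark}

\begin{lemma}[{\cite[\S1.6]{BBI}, \cite[Lemma 5.6]{BKLV}}]\label{isom}
A 1-Lipschitz map of a compact metric space onto itself is an isometry.
\end{lemma}

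\begin{theorem}[Fuller, \cite{Fu}]\label{fuller}
A homeomorphism of a compact manifold with nonzero Euler characteristic has a
periodic point.
\end{theorem}

\begin{definition}
Let $f$ be a meromorphic self-map of $X$ with indeterminacy locus $I$. We say
that $f$ {\em has a dense orbit} if there is a point $x$ such that all the
points $f^m(x)$, $m\geq0$, lie outside $I$ and form a dense subset of $X$ in
the classical topology.
\end{definition}

\section{Self-maps with a dense orbit}\label{S_dense}

In this section $X$ is compact, and $f$ is a meromorphic self-map with a
dense orbit $\{f^m(x)\}$ and indeterminacy locus $I$.

\begin{lemma}\label{descend}
There is an isometry $f_K$ of $X_K$ such that $\Psi\circ f=f_K\circ\Psi$ on
$X\setminus I$.
\end{lemma}

\begin{pf}
Since $I$ has codimension at least $2$, Theorem~\ref{basic}(iii) gives
$d_X(f(p),f(q))\leq d_X(p,q)$ for $p,q\notin I$. Hence
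$\Psi(p)\mapsto\Psi(f(p))$ is a well-defined 1-Lipschitz map on a dense
subset of $X_K$, and it extends to a 1-Lipschitz map $f_K\colon X_K\to X_K$.
The image of $f_K$ is compact and contains the dense set
$\{\Psi(f^m(x))\mid m\geq1\}$. So $f_K$ is onto, and Lemma~\ref{isom} applies.
\end{pf}

The next lemma combines two classical ideas: the Halmos--von Neumann
description of minimal isometries, and Schwartzman's use of the homotopy
classes of continuous eigenfunctions.

\begin{lemma}\label{torus}
The space $X_K$ is a torus $\R^k/\Z^k$ with a translation invariant metric,
and $k\leq b_1(X)$. The map $f_K$ is a translation with dense orbits.
\end{lemma}

\begin{pf}
Let $A$ be the closure of the group generated by $f_K$ in the isometry group
of $X_K$. It is abelian, and compact by the Arzel\`a--Ascoli theorem. The
$A$-orbit of $\Psi(x)$ is closed and dense, so $A$ acts transitively. A
faithful transitive action of an abelian group is free. We may therefore
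identify $X_K$ with $A$, and $f_K$ with the translation by an element $a\in A$
having dense orbits.

A character $\chi\colon A\to\R/\Z$ gives a continuous map
$\chi\circ\Psi\colon X\to\R/\Z$, and hence a class in $H^1(X,\Z)$. This
defines a homomorphism $\hat A\to H^1(X,\Z)$. We claim that it is injective.

Suppose that the class of $\chi$ is zero. Then $\chi\circ\Psi$ lifts to a
continuous function $v\colon X\to\R$. On the connected set $X\setminus I$, the
continuous function $v\circ f-v$ takes values in the coset $\chi(a)+\Z$, so
it equals a constant $c$. Then $v(f^m(x))=v(x)+mc$, and $c=0$ because $v$ is
bounded. Now $v$ is constant on a dense set. Hence $v$ is constant and $\chi$
is trivial.

It follows that $\hat A\cong\Z^k$ with $k\leq b_1(X)$. By Pontryagin duality,
$A\cong\R^k/\Z^k$.
\end{pf}

It remains to identify the metric. The following is a special case of a
theorem of Berestovskii \cite{Be}; we include a short proof.

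\begin{lemma}\label{norm}
A translation invariant length metric on $\R^k/\Z^k$ which induces the usual
topology comes from a norm on $\R^k$.
\end{lemma}

\begin{pf}
Lift the metric to a translation invariant length metric on $\R^k$, and let
$N(v)$ be the distance from $0$ to $v$. The function $N$ is continuous, even,
subadditive, and positive away from $0$. We show that $N(tv)\leq tN(v)$ for
$0\leq t\leq1$.

Take a path from $0$ to $v$ of finite length $L$, and cut it into $m$ arcs of
length $L/m$. Let $v_1,\dots,v_m$ be their increments. Then $\sum v_j=v$ and
$N(v_j)\leq L/m$, and the Euclidean lengths of the $v_j$ tend to $0$
uniformly as $m\to\infty$. The polytope
\[
\Big\{\,s\in[0,1]^m \ \Big|\ \sum s_jv_j=tv,\quad \sum s_j=tm\,\Big\}
\]
contains the point $(t,\dots,t)$. It is cut out of the cube by $k+1$ linear
equations, so it has a vertex $s$ with at most $k+1$ coordinates different
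from $0$ and $1$. At most $tm$ coordinates of $s$ are equal to $1$. Therefore
$N(tv)\leq tL+N(r_m)$, where $r_m$ is a sum of at most $k+1$ vectors $s_jv_j$.
Letting $m\to\infty$ and then $L\to N(v)$, we get $N(tv)\leq tN(v)$.

The same inequality holds for $1-t$, while $N(v)\leq N(tv)+N((1-t)v)$. Hence
$N(tv)=tN(v)$ for $0\leq t\leq 1$, and $N$ is a norm.
\end{pf}

Theorem~\ref{main} follows from Lemmas~\ref{descend}, \ref{torus} and
\ref{norm}. \hfill$\blacksquare$

\begin{corollary}\label{vanish}
Let $f$ be a meromorphic self-map of a compact complex manifold $X$, with a
dense orbit. Then $d_X\equiv0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $b_1(X)=0$;
\item[(ii)] $f$ has a periodic orbit outside its indeterminacy locus;
\item[(iii)] $f$ is an automorphism and the Euler characteristic of $X$ is
nonzero.
\end{enumerate}
\end{corollary}

\begin{pf}
In case (i) we have $k=0$. A translation with dense orbits on a torus of
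positive dimension has no periodic points, which gives (ii). Case (iii)
reduces to (ii) by Theorem~\ref{fuller}.
\end{pf}

\section{Automorphisms of surfaces}\label{S_surf}

We first treat the Inoue surfaces \cite{In}, of types $S_M$, $S^+$ and $S^-$.
The universal cover of such a surface is $\HH\times\C$. The deck group acts on
the first factor through the group
\[
G=\{\,w\mapsto\alpha^mw+b\mid m\in\Z,\ b\in L\,\}.
\]
Here $\alpha>1$ is an algebraic unit, and $L\subset\R$ is a finitely generated
subgroup with $\alpha L=L$ which spans a one-dimensional vector space over
$F=\Q(\alpha)$. For $S_M$ the field $F$ is cubic with one real place, and for
$S^\pm$ it is real quadratic. In both cases the unit group of $F$ has rank $1$.

\begin{lemma}\label{inoue}
No automorphism of an Inoue surface has a dense orbit.
\end{lemma}

\begin{pf}
Lift the automorphism to $\HH\times\C$. By Liouville's theorem the lift and
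its inverse permute the lines $\{w\}\times\C$. So the lift induces an
automorphism $g$ of $\HH$, which normalizes $G$. All parabolic elements of $G$
fix $\infty$, hence $g(w)=aw+b$ with $a>0$ and $aL=L$. This equality shows
that $a\in F$ and that $a^{\pm1}$ are algebraic integers. Since the unit group
has rank $1$, some positive power of $a$ lies in $\alpha^\Z$.

The function $\log\im w$ defines a continuous map from the surface onto the
circle $\R/\Z\log\alpha$. The automorphism covers the rotation by $\log a$,
which has finite order. So no orbit is dense.
\end{pf}

\noindent{\bf Proof of Theorem~\ref{surf}:}
By Corollary~\ref{vanish}(iii), we may assume $c_2(X)=0$. We use the
Enriques--Kodaira classification \cite{BHPV}. A blow-up increases $c_2$, and
the only minimal surfaces with $c_2<0$ are ruled over a curve of genus at
least $2$. If $X$ is bimeromorphic to such a surface, its automorphisms act on
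that curve through a finite group, so there is no dense orbit.

Therefore $X$ is minimal with $c_2=0$. A surface of class VII with $b_2=0$ is
a Hopf surface or an Inoue surface (\cite{Te}), and the latter is excluded by
Lemma~\ref{inoue}. Two possibilities remain.

First, $X$ may be a torus, a bielliptic surface, a Kodaira surface, a Hopf
surface, or a ruled surface over an elliptic curve. Then its universal cover
is $\C^2$, $\C^2\setminus\{0\}$ or $\C\times\PP^1$, and $d_X\equiv0$ by
Theorem~\ref{basic}.

Second, $X$ may have Kodaira dimension $1$. Let $B$ be the base of its
elliptic fibration, $g$ the genus of $B$, and $m_1,\dots,m_r$ the
multiplicities of the multiple fibers. Since $c_1^2=c_2=0$, we have
$\chi(\calo_X)=0$, and the canonical bundle formula gives
$2g-2+\sum(1-1/m_i)>0$. In particular $2g-2+r>0$. An automorphism of $X$ acts
on $B$ preserving the set of $r$ marked points, hence with finite order. Again
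there is no dense orbit. \hfill$\blacksquare$

\section{Kobayashi quotients of Oeljeklaus--Toma manifolds}\label{S_OT}

Fix $t\geq2$, put $d=2t+1$, and let $F=\Q(\theta)$, where $\theta^d=\theta+1$.
The polynomial $x^d-x-1$ is irreducible with Galois group $S_d$ (\cite{Os}).
Its only local maximum on $\R$ is negative, so it has exactly one real root.
Let $\sigma_0$ be the real embedding of $F$, and
$\sigma_1,\bar\sigma_1,\dots,\sigma_t,\bar\sigma_t$ the others. By Dirichlet's
theorem, the units $\varepsilon\in\calo_F$ with $\sigma_0(\varepsilon)>0$ form
a free abelian group $U$ of rank $t$. Choose $u\in U$ with
$\alpha:=\sigma_0(u)>1$.

We use coordinates $(w,z_1,\dots,z_t)$ on $\HH\times\C^t$, and write
$w=x+\sqrt{-1}\,y$ and $\tau=\log y$. The group $\calo_F$ acts by translations
and $U$ acts by multiplications, through $(\sigma_0,\dots,\sigma_t)$.

\begin{definition}[\cite{OT}]
Put $\Gamma=\calo_F\rtimes\langle u\rangle$ and $Y=(\HH\times\C^t)/\Gamma$.
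For $\varepsilon\in U$, multiplication by $\varepsilon$ normalizes $\Gamma$.
We denote the induced automorphism of $Y$ by $f_\varepsilon$.
\end{definition}

\begin{remark}\label{mappingtorus}
Let $T=(\R\times\C^t)/\calo_F$, a real torus of dimension $d$. Then
$(\HH\times\C^t)/\calo_F=T\times\R$, with $\tau$ as the last coordinate, and a
unit $\varepsilon\in U$ acts by
\[
(\xi,\tau)\mapsto(\varepsilon\xi,\ \tau+\log\sigma_0(\varepsilon)).
\]
Thus $Y$ is the mapping torus of $u$ acting on $T$. It is a compact complex
manifold of dimension $t+1$. As $1$ is not an eigenvalue of $u$, we have
$b_1(Y)=1$. The product of Haar measure on $T$ and $d\tau$ descends to a
smooth volume form $\mu$ on $Y$, preserved by every $f_\varepsilon$.
\end{remark}

\begin{proposition}\label{circle}
For $p,q\in Y$ one has
\[
d_Y(p,q)=\tfrac12\min_{m\in\Z}\big|\tau(p)-\tau(q)+m\log\alpha\big| .
\]
Hence $Y_K$ is the circle $\R/\Z\log\alpha$, and $f_\varepsilon$ acts on it as
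the rotation by $\log\sigma_0(\varepsilon)$.
\end{proposition}

\begin{pf}
Let $w,w'\in\HH$ be the first coordinates of lifts of $p,q$. By
Theorem~\ref{basic}(i) and (ii),
\[
d_Y(p,q)=\inf\big\{\rho(w,\ \alpha^mw'+\sigma_0(b))\ \big|\ m\in\Z,\
b\in\calo_F\big\}.
\]
For $w_1,w_2\in\HH$ we have
$\rho(w_1,w_2)\geq\frac12|\log\im w_1-\log\im w_2|$, with equality when the
real parts agree. The subgroup $\sigma_0(\calo_F)\subset\R$ has rank $d>1$, so
it is dense. Thus, for each $m$, the real parts can be made arbitrarily close.
\end{pf}

\begin{proposition}\label{ergodic}
Let $\varepsilon_1,\dots,\varepsilon_k\in U$ be such that
$u,\varepsilon_1,\dots,\varepsilon_k$ are multiplicatively independent. Then
the automorphism $f=f_{\varepsilon_1}\times\dots\times f_{\varepsilon_k}$ of
$Y^k$ is ergodic with respect to the product volume.
\end{proposition}

\begin{pf}
View functions on $Y^k$ as functions on $T^k\times\R^k$ invariant under
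$\langle u\rangle^k$, and expand them in Fourier series along $T^k$. This
gives an orthogonal decomposition
\[
L^2(Y^k)=\bigoplus_\omega L^2_\omega ,
\]
where $\omega$ runs over the $\langle u\rangle^k$-orbits of characters of
$T^k$. The unitary operator $f^*$ maps $L^2_\omega$ onto
$L^2_{\varepsilon\omega}$, where
$\varepsilon=(\varepsilon_1,\dots,\varepsilon_k)$.

The character group of $T$ is a torsion-free $\calo_F$-module, and
$\varepsilon_i^m\notin\langle u\rangle$ for $m\neq0$. So if $\omega$ is not the
orbit of the trivial character, the orbits $\varepsilon^m\omega$, $m\in\Z$,
are pairwise distinct. The components of an $f$-invariant $L^2$-function in
the spaces $L^2_{\varepsilon^m\omega}$ all have the same norm, and therefore
vanish.

An invariant function thus comes from the torus $(\R/\Z\log\alpha)^k$, where
$f$ acts as the translation by $(\log\sigma_0(\varepsilon_i))_i$. Since
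$\sigma_0$ is injective, the numbers
$\log\alpha,\log\sigma_0(\varepsilon_1),\dots,\log\sigma_0(\varepsilon_k)$ are
linearly independent over $\Q$. Hence this translation is ergodic, and the
function is constant.
\end{pf}

\noindent{\bf Proof of Theorem~\ref{sharp}:}
Take any $t\geq k+1$. Then $U$ contains units
$\varepsilon_1,\dots,\varepsilon_k$ as in Proposition~\ref{ergodic}. Put
$X=Y^k$, so that $b_1(X)=k$. By ergodicity, almost every forward orbit of $f$
meets each set of a countable base of the topology, and so is dense. By
Proposition~\ref{circle} and Theorem~\ref{basic}(i), $X_K$ is the torus
$(\R/\Z\log\alpha)^k$ with the norm $\frac12\max|\tau_i|$. For $k=1$ we may
take $t=n-1$ for any $n\geq3$. \hfill$\blacksquare$

\section{Invariant subvarieties and entropy}\label{S_wild}

We keep the notation of Section~\ref{S_OT}. Define real numbers $c_j$ by
$|\sigma_j(u)|^2=\alpha^{c_j}$. For $J\subset\{1,\dots,t\}$, put
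$c_J=\sum_{j\in J}c_j$.

\begin{lemma}\label{relation}
If $J\neq\{1,\dots,t\}$, then $c_J\neq-1$.
\end{lemma}

\begin{pf}
Consider the group $R$ of all vectors $(a_\sigma)\in\Z^d$, indexed by the
embeddings of $F$, such that $\prod_\sigma\sigma(u)^{a_\sigma}$ is a root of
unity. The space $R\otimes\Q\subset\Q^d$ is invariant under the Galois group
$S_d$ and contains $(1,\dots,1)$. It is not all of $\Q^d$, because $u$ is not
a root of unity. The representation $\Q^d/\Q(1,\dots,1)$ is irreducible, so
$R$ consists of constant vectors.

The equality $c_J=-1$ means that
$\sigma_0(u)\prod_{j\in J}\sigma_j(u)\bar\sigma_j(u)=1$. For a proper subset
$J$ this would give a nonconstant vector in $R$.
\end{pf}

The next proposition is a case of the results of \cite{OVV}. We give a direct
proof by integrating an exact semipositive form, as in \cite{OV}.

\begin{proposition}\label{nosub}
Every proper analytic subset of $Y$ is finite.
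\end{proposition}

\begin{pf}
Let $Z\subset Y$ be irreducible of dimension $m$, with $1\leq m\leq t$.

Suppose first that $dw$ vanishes on the smooth part of $Z$. Pull back the
covering $\HH\times\C^t\to Y$ to the normalization of $Z$, and let $Z'$ be a
connected component of the result. The function $w$ is constant on $Z'$, so
the stabilizer of $Z'$ in $\Gamma$ fixes a point of $\HH$. Nontrivial elements
of $\Gamma$ have no fixed points in $\HH$. Hence the stabilizer is trivial and
$Z'$ is compact. Then all the coordinates are constant on $Z'$, contradicting
$m\geq1$.

So $dw\neq0$ at some smooth point of $Z$. Near this point, $w$ and the
functions $z_j$, $j\in J$, are local coordinates on $Z$ for some $J$ with
$|J|=m-1<t$. Consider the form
\[
\eta=y^{-1-c_J}\,dx\wedge\bigwedge_{j\in J}\sqrt{-1}\,dz_j\wedge d\bar z_j .
\]
It is invariant under translations. Multiplication by $u$ multiplies it by
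$\alpha^{-1-c_J}\cdot\alpha\cdot\alpha^{c_J}=1$. So $\eta$ descends to $Y$,
and
\[
d\eta=(1+c_J)\,\Omega,\qquad
\Omega=y^{-2-c_J}\,dx\wedge dy\wedge\bigwedge_{j\in J}\sqrt{-1}\,
dz_j\wedge d\bar z_j .
\]
The form $\Omega$ is nonnegative on the smooth part of $Z$, and positive near
the chosen point. Thus $\int_Z\Omega>0$. On the other hand, $\Omega$ is exact
by Lemma~\ref{relation}, and the current of integration over $Z$ is closed.
This is a contradiction.
\end{pf}

\begin{proposition}\label{entropy}
Let $\varepsilon\in U$ be multiplicatively independent of $u$. Put
\[
\beta=\frac{\log\sigma_0(\varepsilon)}{\log\alpha},\qquad
\lambda_j=\log|\sigma_j(\varepsilon)|-\beta\log|\sigma_j(u)|
\quad(1\leq j\leq t).
\]
Then the entropy of $f_\varepsilon$ with respect to the normalized volume
$\mu$ equals $2\sum_j\max(\lambda_j,0)$, and this number is positive.
\end{proposition}

\begin{pf}
The Hermitian metric $y^{-2}|dw|^2+\sum_jy^{-c_j}|dz_j|^2$ is
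$\Gamma$-invariant, so it descends to $Y$. Multiplication by $\varepsilon$
preserves its first term, and multiplies the $j$-th term of the sum by
$|\sigma_j(\varepsilon)|^2\sigma_0(\varepsilon)^{-c_j}=e^{2\lambda_j}$. So at
every point the Lyapunov exponents of $f_\varepsilon$ are
$0,\lambda_1,\dots,\lambda_t$, each counted twice. The formula for the entropy
is now Pesin's formula \cite{Pe}.

Both $\varepsilon$ and $u$ have norm $1$, hence
$2\sum\lambda_j=-\log\sigma_0(\varepsilon)+\beta\log\alpha=0$. If all the
$\lambda_j$ were zero, the vectors $(\log|\sigma_j(\varepsilon)|)_{j=0}^t$ and
$(\log|\sigma_j(u)|)_{j=0}^t$ would be proportional. This is impossible, since
they are independent elements of Dirichlet's lattice. Therefore some
$\lambda_j$ is positive.
\end{pf}

\noindent{\bf Proof of Theorem~\ref{wild}:}
Take $t=n-1\geq2$, and choose $\varepsilon\in U$ multiplicatively independent
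of $u$. By Proposition~\ref{circle}, $f_\varepsilon$ acts on $Y_K$ as an
irrational rotation, so it has no periodic points. A nonempty proper invariant
analytic subset would be finite by Proposition~\ref{nosub}, and would consist
of periodic points. Hence $f_\varepsilon$ is wild. It is ergodic by
Proposition~\ref{ergodic}. Its topological entropy is positive by
Proposition~\ref{entropy} and the variational principle.
\hfill$\blacksquare$

\begin{remark}
The examples of Theorem~\ref{sharp} have complex dimension at least $k(k+2)$.
We do not know the largest $k$ which can occur in Theorem~\ref{main} in a
given dimension $n\geq3$.
\end{remark}

\end{document}
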